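\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Common subsequences of many words\\ and list decoding from deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\W}{\mathcal{W}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\wordf}{\textsf}
\DeclareMathOperator{\LCS}{LCS}

\begin{document}
\maketitle

\begin{abstract}
Among exponentially many words of length $n$ over a $k$-letter alphabet, some $T$ have a long common subsequence. We determine how long, for every fixed $T$ and large $k$: the answer is $\bigl(\frac{T}{T-1}+o(1)\bigr)\frac nk$.

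Equivalently, for every list size $L$, the largest fraction of adversarial deletions from which a $k$-ary code of positive rate can be list decoded is $1-\bigl(1+\frac1L+o(1)\bigr)/k$. The lower bound on the common subsequence comes from a counting argument along digraphs without even cycles. We also show, for all $k$ and $T$, that the extremal constant is the infimum of the Chv\'atal--Sankoff constants of ergodic sources.
\end{abstract}

\section{Introduction}

The subject of this paper is a problem raised at the end of the paper of Bukh and Zhou on twins in words \cite{bz}: how dissimilar can the words of a large family be, if similarity is measured by common subsequences? We study it for any fixed number of words compared at once.

A \emph{word} of length $n$ over the alphabet $[k]\eqdef\{1,\dotsc,k\}$ is an element of $[k]^n$. We write $w[i]$ for the letter of $w$ in position $i$, and $w[I]$ for the \emph{subword} that occupies an interval $I$ of positions. A \emph{subsequence} of $w$ is a word obtained from $w$ by deleting letters. The greatest length of a word that is a subsequence of each of $w_1,\dotsc,w_T$ is denoted by $\LCS(w_1,\dotsc,w_T)$. Following \cite{bz}, for a family $\W$ of words we let $\LCS_T(\W)$ be the maximum of $\LCS(w_1,\dotsc,w_T)$ over distinct $w_1,\dotsc,w_T\in\W$. Throughout, $k,T\geq 2$.

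If $\W\subset[k]^n$ has more than $(T-1)k$ members, then $T$ of them have the same most frequent letter, and so $\LCS_T(\W)\geq n/k$. For families of bounded size this is asymptotically sharp \cite{bz,bm}. For coding theory the relevant families have exponential size. Let $\lambda_T(k)$ be the infimum of the numbers $\lambda$ for which there are $R>0$ and infinitely many $n$ such that some $\W\subset[k]^n$ satisfies
\[
  \abs{\W}\geq e^{Rn}\qquad\text{and}\qquad \LCS_T(\W)\leq\lambda n.
\]
Suppose an adversary deletes $d$ letters from a word of $\W$. The receiver can always narrow the original down to a list of $L$ candidates if and only if $\LCS_{L+1}(\W)<n-d$. Thus $1-\lambda_{L+1}(k)$ is the \emph{zero-rate threshold} for list decoding from deletions with list size $L$.

The published bounds are as follows:
\begin{align}
  \lambda_2(k)&\leq \frac{2}{k+\sqrt k}&&\text{Bukh--Guruswami--H\aa stad \cite{bgh}},\label{eq:bgh}\\
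  \lambda_2(k)&\geq \frac{1+2\cdot 10^{-40}}{k}&&\text{Guruswami--He--Li \cite{ghl}},\label{eq:ghl}\\
  \lim_{T\to\infty}\lambda_T(k)&=\frac1k&&\text{Guruswami--Wang \cite{gw}, see also \cite{ghs}}.\notag
\end{align}
For $T\geq3$ we know of no published lower bound other than the trivial $\lambda_T(k)\geq 1/k$.

Our main result is a lower bound that is asymptotically sharp for every $T$.

\begin{theorem}\label{thm:main}(Proof is in Section~\ref{sec:sources})
For every $T\geq2$ and $\veps>0$ there is $k_0$ with the following property. If $k\geq k_0$ and $R>0$, and $n$ is sufficiently large, then every family of at least $e^{Rn}$ words in $[k]^n$ contains $T$ words with a common subsequence of length at least
\[
  \Bigl(\frac{T}{T-1}-\veps\Bigr)\frac nk.
\]
\end{theorem}

The matching upper bound holds over every alphabet. It comes from the simpler of the two constructions in \cite{bgh}, where the case $T=2$ was proved.

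\begin{theorem}\label{thm:upper}(Proof is in Section~\ref{sec:constr})
For all $k,T\geq2$ we have $\lambda_T(k)\leq \dfrac{T}{(T-1)k+1}$.
\end{theorem}

Together the two theorems give
\[
  \lim_{k\to\infty}k\lambda_T(k)=\frac{T}{T-1}\qquad\text{for every }T\geq2.
\]
So lists of size $L$ always suffice against a fraction $1-(1+1/L)/k$ of deletions, and over large alphabets the constant $1+1/L$ is best possible.

In the next section we deduce Theorem~\ref{thm:main} from two statements about random words, and describe the combinatorial result that makes the case $T\geq3$ accessible.

\section{Random words from a source}\label{sec:sources}

A \emph{source} is a stationary ergodic sequence $X=(X[1],X[2],\dotsc)$ of random letters from a finite alphabet. The \emph{frequency} of a letter $a$ is $p_a\eqdef\Pr[X[1]=a]$. Let $X_1,\dotsc,X_T$ be independent copies of $X$, and put
\[
  \gamma_T(X)\eqdef\lim_{n\to\infty}\frac1n\,\E\bigl[\LCS\bigl(X_1[1,n],\dotsc,X_T[1,n]\bigr)\bigr].
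\]
The limit exists by superadditivity. When the letters of $X$ are independent and uniform and $T=2$, it is the constant of Chv\'atal and Sankoff \cite{cs}. Common subsequences made of a single letter show, by the ergodic theorem, that
\begin{equation}\label{eq:single}
  \gamma_T(X)\geq p_a\qquad\text{for every letter }a.
\end{equation}

Constants of this kind are known to govern the performance of random codes \cite{kmtu,lrw}. Once all sources are allowed, they govern the performance of all codes.

\begin{theorem}\label{thm:var}(Proof is in Sections~\ref{sec:constr} and~\ref{sec:transfer})
For all $k,T\geq2$ we have $\lambda_T(k)=\inf_X\gamma_T(X)$, where $X$ ranges over the sources with alphabet $[k]$.
\end{theorem}

The core of the paper is that \eqref{eq:single} can be improved by a factor of almost $T/(T-1)$ for all but boundedly many letters.

\begin{theorem}\label{thm:heavy}(Proof is in Section~\ref{sec:heights})
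For every $T\geq2$ and $0<\delta<1$ there is $C=C(T,\delta)$ such that, for every source $X$ over any finite alphabet, at most $C$ letters $a$ satisfy
\begin{equation}\label{eq:heavy}
  \gamma_T(X)\leq(1-\delta)\frac{T}{T-1}\,p_a.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\veps<1$. Put $\delta=\veps/5$, and suppose that a source $X$ with alphabet $[k]$ has $\gamma_T(X)\leq(1-2\delta)\frac{T}{(T-1)k}$. Every letter with $p_a\geq(1-\delta)/k$ then satisfies \eqref{eq:heavy}, so there are at most $C$ such letters. By \eqref{eq:single}, each of them has frequency at most $2/k$. Summing all the frequencies gives $1\leq(1-\delta)+2C/k$, that is, $k\leq 2C/\delta$.

For $k>2C/\delta$, Theorem~\ref{thm:var} therefore gives
\[
  k\lambda_T(k)\geq(1-2\delta)\frac{T}{T-1}>\frac{T}{T-1}-\veps.
\]
By the definition of $\lambda_T(k)$, for each $R>0$ the conclusion of the theorem can fail for only finitely many $n$.
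\end{proof}

\paragraph{The idea behind Theorem~\ref{thm:heavy}.}
Call a $T$-tuple of positions, one in each of $T$ words, a \emph{match} if these positions hold the same letter. When the words have no long common subsequence, we can charge every match to one of its positions, so that the charges are sparse along every line and are counted by monotone functions. If a letter $a$ satisfies \eqref{eq:heavy}, then $T-1$ of the words cannot absorb the charges for all the matches of $a$. Consequently, every occurrence of $a$ is charged for a positive proportion of the matches that contain it.

We then take many words, and count the tuples of positions in which the charges form a prescribed digraph. Every letter satisfying \eqref{eq:heavy} contributes many such tuples. If the digraph has no even cycle, then the monotone functions bound the total over all the letters. This bound is an injection in the style of the Beame--Huynh-Ngoc lemma on three permutations \cite{bh} and of its extension to multipermutations in \cite{bz}.

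\paragraph{Digraphs without even cycles.}
For $T=2$ the charges form a tournament, and the digraph can be a cyclic triangle. For larger $T$ we need a substitute for the fact that a tournament with large out-degrees has many cyclic triangles.

Let $\Omega$ be a finite probability space. A \emph{selection} on $\Omega$ is a relation $\omega_1\to(\omega_2,\dotsc,\omega_T)$ on $\Omega^T$ with two properties:
\begin{itemize}
\item it does not depend on the order of $\omega_2,\dotsc,\omega_T$;
\item for every $(\omega_1,\dotsc,\omega_T)\in\Omega^T$ there is at least one $j$ with $\omega_j\to(\omega_i)_{i\neq j}$.
\end{itemize}
The selection is \emph{$\delta$-fair} if, for every fixed $\omega_1$, the relation $\omega_1\to(\omega_2,\dotsc,\omega_T)$ holds with probability at least $\delta$ for independent random $\omega_2,\dotsc,\omega_T$.

Our digraphs are finite and nonempty, and have no loops or repeated arcs. We write $N(v)$ for the set of out-neighbors of $v$, and $N[v]\eqdef N(v)\cup\{v\}$. A digraph is \emph{odd} if every vertex has out-degree $T-1$ and every directed cycle has odd length. A pair of opposite arcs counts as a cycle of length $2$.

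\begin{theorem}\label{thm:odd}(Proof is in Section~\ref{sec:odd})
For every $T\geq2$ and $0<\delta<1$ there are a finite set $\D$ of odd digraphs and a number $c>0$ with the following property. For every $\delta$-fair selection there is $D\in\D$ such that independent random elements $\omega_v$, $v\in V(D)$, satisfy
\[
  \Pr\bigl[\omega_v\to(\omega_u)_{u\in N(v)}\text{ for all }v\in V(D)\bigr]\geq c.
\]
\end{theorem}

The existence of odd digraphs for every $T$ is a theorem of Thomassen \cite{thomassen}. Ours are trees in which the leaves are joined back to some of their ancestors. Such trees have been used before, for example in \cite{akrwz}. What we need in addition is to grow one inside an arbitrary fair selection.

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

A \emph{pattern} on $[n]$ is a set $H$ of pairs $(i,Y)$, where $i\in[n]$ and $Y$ is a $(T-1)$-element subset of $[n]\setminus\{i\}$. It is \emph{rich} if the following two conditions hold:
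\begin{enumerate}
\item[(R1)] Every $T$-element set $E\subset[n]$ has an element $i$ with $(i,E\setminus\{i\})\in H$.
\item[(R2)] For every $i\in[n]$ there are pairwise disjoint sets $Y_i^0,\dotsc,Y_i^{T-1}$ with $(i,Y_i^s)\in H$ for each $s$.
\end{enumerate}

\begin{lemma}\label{lem:unfold}
For every rich pattern $H$ on $[n]$ there are an odd digraph $D$ and a labeling $\psi\colon V(D)\to[n]$ such that, for every vertex $v$, the labeling is injective on $N[v]$ and $\bigl(\psi(v),\psi(N(v))\bigr)\in H$.
\end{lemma}
\begin{proof}
We grow a labeled rooted tree, starting from a root with label $1$. The \emph{elders} of a node are its proper ancestors at even distance from it. A node $v$ with label $i$ is treated as follows.
\begin{itemize}
\item If the labels of some $T-1$ elders of $v$ form a set $Y$ with $(i,Y)\in H$, then $v$ becomes a leaf. We draw arcs from $v$ to one such set of $T-1$ elders.
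\item Otherwise, let $r$ be the number of elders of $v$ with label $i$. We give $v$ exactly $T-1$ children, label them by the elements of $Y_i^{r\bmod T}$, and draw arcs from $v$ to them.
\end{itemize}
In both cases $v$ has out-degree $T-1$, and the labels on $N[v]$ are as required.

We claim that the tree is finite. If not, then by K\H{o}nig's lemma it has an infinite branch. Some label $i$ occurs on this branch at infinitely many even depths. At these nodes $r$ takes the successive values $0,1,2,\dotsc$. Hence, for each $s\in\{0,\dotsc,T-1\}$, some label $j_s\in Y_i^s$ occurs on the branch at infinitely many odd depths. The labels $j_0,\dotsc,j_{T-1}$ are distinct by (R2). Let $E$ be the set of these labels. By (R1) there is $j\in E$ with $(j,E\setminus\{j\})\in H$. A node of the branch with label $j$ and with sufficiently large odd depth has elders with all the labels in $E\setminus\{j\}$. It would therefore have become a leaf, which is a contradiction.

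Now take any directed cycle, and let $u$ be a vertex of least depth on it. Starting from $u$, the cycle descends the tree until it first reaches a leaf $v$. Its next arc goes to an elder of $v$. This elder has depth at least that of $u$, so it lies on the path just traversed, and hence it is $u$. The path from $u$ to $v$ thus has even length, and the cycle is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Choose $M$ so large that $n\eqdef 1+T(T-1)M$ satisfies $nT(1-\delta)^M\leq\frac12$. For each rich pattern on $[n]$ fix a digraph and a labeling as in Lemma~\ref{lem:unfold}. Let $\D$ be the set of these digraphs, and let $r$ be the largest number of vertices in one of them.

Given a $\delta$-fair selection, sample $\omega_1,\dotsc,\omega_n$ independently. Consider the pattern formed by the pairs $(i,Y)$ with $\omega_i\to(\omega_j)_{j\in Y}$. It always satisfies (R1). For a given $i$, split $[n]\setminus\{i\}$ into $TM$ sets of size $T-1$, and arrange these in $T$ groups of $M$ sets each. Conditionally on $\omega_i$, the probability that a given group has no set $Y$ with $\omega_i\to(\omega_j)_{j\in Y}$ is at most $(1-\delta)^M$. So the pattern is rich with probability at least~$\frac12$.

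There are at most $2^{n^T}$ patterns. Hence for some rich pattern $H$ the indicator $F(\omega_1,\dotsc,\omega_n)$ of the event
\[
  \omega_i\to(\omega_j)_{j\in Y}\quad\text{for all }(i,Y)\in H
\]
has expectation at least $c_0\eqdef 2^{-n^T-1}$.

We now apply the standard blow-up argument, as in \cite{erdos_box}. Take independent elements $\omega_i^s$ for $i\in[n]$ and $s\in[r]$. Jensen's inequality, applied once for each $i$, gives
\[
  \E\Bigl[\prod_{s\in[r]^n}F(\omega_1^{s_1},\dotsc,\omega_n^{s_n})\Bigr]\geq c_0^{\,r^n}\eqdef c.
\]
Let $D$ and $\psi$ be the digraph and the labeling fixed for $H$, with $V(D)\subset[r]$. The elements $\omega_{\psi(v)}^v$, $v\in V(D)$, are independent. For each vertex $v$ the labeling is injective on $N[v]$, so some $s\in[r]^n$ has $s_{\psi(u)}=u$ for all $u\in N[v]$. Therefore, whenever the product above equals $1$, we have $\omega_{\psi(v)}^v\to(\omega_{\psi(u)}^u)_{u\in N(v)}$ for every $v$.
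\end{proof}

\section{Height functions and proof of Theorem~\ref{thm:heavy}}\label{sec:heights}

Let $\alpha,\eta>0$. A $T$-tuple of words $w_1,\dotsc,w_T$ of length $m$ is \emph{$(\alpha,\eta)$-tame} if
\[
  \LCS\bigl(w_1[I_1],\dotsc,w_T[I_T]\bigr)\leq\alpha\bigl(\abs{I_1}+\dotsb+\abs{I_T}\bigr)+\eta m
\]
for all intervals $I_1,\dotsc,I_T\subset[m]$. This does not depend on the order of the words. For $T=2$ it is a bound on what is called the span in \cite{bgh}.

For a vector $x$ we write $\abs{x}$ for the sum of its coordinates, and inequalities between vectors are coordinatewise.

\begin{lemma}\label{lem:tame}
Let $X_1,\dotsc,X_T$ be independent copies of a source $X$, let $\alpha=\gamma_T(X)/T$, and let $\eta>0$. Then the words $X_1[1,m],\dotsc,X_T[1,m]$ are $(\alpha,\eta)$-tame with probability tending to $1$ as $m\to\infty$.
\end{lemma}
\begin{proof}
For a vector $d$ of $T$ positive integers let
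\[
  L_n(d)\eqdef\LCS\bigl(X_1[1,nd_1],\dotsc,X_T[1,nd_T]\bigr).
\]
This sequence is superadditive with respect to the transformation that shifts each $X_j$ by $d_j$. By Kingman's theorem \cite{kingman}, $L_n(d)/n$ converges almost surely and in mean to a limit $g(d)$. Shifting a single $X_j$ by one position changes $L_n(d)$ by at most $1$, and so does not change the limit. Since each $X_j$ is ergodic, Fubini's theorem shows that $g(d)$ is almost surely constant.

Taking expectations, we see that $g$ is symmetric in its coordinates, that $g(d+d')\geq g(d)+g(d')$, and that $g(r,\dotsc,r)=r\gamma_T(X)$. The $T$ cyclic shifts of $d$ add up to $(\abs d,\dotsc,\abs d)$. Hence $Tg(d)\leq\abs{d}\gamma_T(X)$, that is, $g(d)\leq\alpha\abs d$.

Let $J=\lceil4/\eta\rceil$ and $n=\lceil m/J\rceil$, and cut $[1,Jn]$ into $J$ blocks of length $n$. The number of $T$-tuples of nonempty intervals that are unions of blocks is bounded in terms of $J$ and $T$. By stationarity, with probability tending to $1$ each such tuple, with lengths $nd_1,\dotsc,nd_T$, gives subwords whose $\LCS$ is at most $n(\alpha\abs d+1)$. Any interval in $[m]$ can be enlarged to a union of blocks by adding at most $2n$ positions. Since $T\alpha\leq1$, on this event
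\[
  \LCS\bigl(X_1[I_1],\dotsc,X_T[I_T]\bigr)\leq\alpha\sum_j\abs{I_j}+3n
\]
for all intervals $I_j\subset[m]$. For large $m$ we have $3n\leq\eta m$.
\end{proof}

Recall that $x\in[m]^T$ is a match if $w_1[x_1]=\dotsb=w_T[x_T]$.

\begin{lemma}\label{lem:height}
Suppose that words $w_1,\dotsc,w_T$ of length $m$ are $(\alpha,\eta)$-tame, and put $A\eqdef(\alpha+\eta)m+1$. Then there are sets $S_1,\dotsc,S_T\subset[m]^T$ and integer-valued functions $h_1,\dotsc,h_T$ on $[m]^T$, each taking at most $TA$ values, such that:
\begin{enumerate}
\item[(a)] Every match belongs to some $S_j$.
\item[(b)] Every line parallel to the $j$th axis contains at most $A$ points of $S_j$.
\item[(c)] If $x\leq x'$, $x_j<x_j'$ and $x'\in S_j$, then $h_j(x)<h_j(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\{0,1,\dotsc,m\}^T$ define the height
\[
  f(x)\eqdef\max_{0\leq y\leq x}\Bigl(\bigl\lfloor\alpha\abs y\bigr\rfloor+\LCS\bigl(w_1[y_1+1,x_1],\dotsc,w_T[y_T+1,x_T]\bigr)\Bigr),
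\]
where $y$ is an integer vector. The function $f$ is nondecreasing in every coordinate. If $x$ is a match, then $f(x)>f(x_1-1,\dotsc,x_T-1)$, because the matched letter can be appended. Taking $y=x$ for the lower bound and using tameness for the upper bound, we get
\[
  \bigl\lfloor\alpha\abs x\bigr\rfloor\leq f(x)\leq\alpha\abs x+\eta m.
\]
So $f$ takes at most $TA$ values, and it increases by at most $A$ along any line parallel to an axis.

For $x\in[m]^T$ and $0\leq j\leq T$ let $x^{(j)}\eqdef(x_1,\dotsc,x_j,x_{j+1}-1,\dotsc,x_T-1)$. Put
\[
  h_j(x)\eqdef f(x^{(j)}),\qquad S_j\eqdef\bigl\{x:f(x^{(j)})>f(x^{(j-1)})\bigr\}.
\]
At a match we have $f(x^{(T)})>f(x^{(0)})$, which gives (a). When only $x_j$ varies, the pairs $x^{(j-1)},x^{(j)}$ are the successive steps of one line. As $f$ is integer-valued, this gives (b). Finally, under the assumptions of (c) we have $x^{(j)}\leq (x')^{(j-1)}$, and therefore $h_j(x)\leq f\bigl((x')^{(j-1)}\bigr)<h_j(x')$.
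\end{proof}

For every ordered tame tuple we fix these sets and functions. We say that the $j$th coordinate \emph{pays} at $x$ if $x\in S_j$.

Now let $D$ be an odd digraph with vertex set $V$. Suppose that words $w_v$ of length $m$ are assigned to its vertices, so that each of the tuples $(w_u)_{u\in N[v]}$ is $(\alpha,\eta)$-tame. Call a point $x\in[m]^V$ \emph{rigid} if for every $v\in V$ there is an ordering of $N[v]$ under which the coordinate $v$ pays at $(x_u)_{u\in N[v]}$.

\begin{lemma}\label{lem:rigid}
There are at most $(T!\cdot TA)^{\abs V}$ rigid points.
\end{lemma}
\begin{proof}
The orderings can be chosen in $T!^{\abs V}$ ways. Fix one choice, and consider the points that are rigid with these orderings. For each $v$, Lemma~\ref{lem:height} applied to the ordered tuple $(w_u)_{u\in N[v]}$ gives a function corresponding to the coordinate $v$. Let $h_v(x)$ be its value at $(x_u)_{u\in N[v]}$. It suffices to show that the map $x\mapsto(h_v(x))_{v\in V}$ is injective on the points under consideration.

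Suppose that two distinct such points $x,x'$ have the same image. Call $v$ positive if $x_v<x_v'$, and negative if $x_v>x'_v$. If a positive vertex $v$ had no negative out-neighbor, then Lemma~\ref{lem:height}(c) would give $h_v(x)<h_v(x')$. So every positive vertex has a negative out-neighbor. Exchanging $x$ and $x'$, we see that every negative vertex has a positive out-neighbor. Since $x\neq x'$, some vertex has a sign. Following such arcs from it until a vertex repeats, we find a directed cycle on which the signs alternate. This cycle is even, which is impossible.
\end{proof}

In the linear case, this role of even cycles is classical in the theory of sign-nonsingular matrices \cite{bmq}. What matters to us is that the bound counts the rigid points of all the letters together.

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Let $\D$ and $c$ be given by Theorem~\ref{thm:odd} for $T$ and $\delta/2$. Let $\alpha=\gamma_T(X)/T$, which is positive by \eqref{eq:single}. Call a letter \emph{heavy} if it satisfies \eqref{eq:heavy}, that is, if $p_a\geq(T-1)\alpha/(1-\delta)$. Fix $\eta>0$ so that
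\[
  \frac{\alpha+\eta}{1-\delta/2}<\frac{\alpha}{1-\delta}.
\]
Below, tame means $(\alpha,\eta)$-tame. For a large integer $m$ put
\[
  A=(\alpha+\eta)m+1,\qquad P=\Bigl\lceil\frac{(T-1)A}{1-\delta/2}\Bigr\rceil.
\]

The limit of $P/m$ is smaller than the frequency of every heavy letter. By the ergodic theorem, with probability tending to $1$ the word $X[1,m]$ contains each heavy letter at least $P$ times. Let $\mu$ be the law of $X[1,m]$ conditioned on this event. By Lemma~\ref{lem:tame}, a tuple of $T$ independent samples from $\mu$ is tame with probability tending to $1$. We fix $m$ so large that the probability that it is not tame is at most $c/(2\abs{V(D)})$ for every $D\in\D$.

Let $\Omega$ be the space of pairs $(w,i)$, where $w$ has law $\mu$ and $i$ is independent and uniform in $[P]$. Fix a heavy letter $a$. With $\omega=(w,i)$ we associate the word $w$ and the position $x(\omega)$ of the $i$th occurrence of $a$ in $w$. We declare that $\omega_1\to(\omega_2,\dotsc,\omega_T)$ in each of two cases:
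\begin{itemize}
\item the $T$ associated words are not tame;
\item they are tame and, under some ordering of the $T$ indices, the coordinate of $\omega_1$ pays at the point formed by the positions $x(\omega_1),\dotsc,x(\omega_T)$.
\end{itemize}
These positions always form a match, so by Lemma~\ref{lem:height}(a) this is a selection.

We claim that it is $\delta/2$-fair. Fix $\omega_1$ and the words associated with $\omega_2,\dotsc,\omega_T$. If the words are not tame, there is nothing to prove. Otherwise, take them in their given order. There remain $P^{T-1}$ equally likely choices of the positions. By Lemma~\ref{lem:height}(b), for each $j\geq2$ the $j$th coordinate pays for at most $AP^{T-2}$ of these choices. So the first coordinate pays with probability at least $1-(T-1)A/P\geq\delta/2$, as claimed.

Theorem~\ref{thm:odd} now supplies a digraph $D_a\in\D$ for each heavy letter $a$. Fix $D\in\D$, with vertex set $V$, and sample the words $w_v$, $v\in V$, independently from $\mu$. If all the tuples $(w_u)_{u\in N[v]}$ are tame, let $Z_a$ be the number of rigid points $x$ with $w_v[x_v]=a$ for all $v$. Otherwise let $Z_a=0$. The latter case has probability at most $c/2$. Therefore
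\[
  \E[Z_a]\geq\tfrac12 c\,P^{\abs V}\qquad\text{whenever }D_a=D.
\]
Different letters give different points, so Lemma~\ref{lem:rigid} shows that
\[
  \sum_aZ_a\leq(T!\cdot TA)^{\abs V}
\]
for every choice of the words. As $A\leq P$, at most $2(T!\cdot T)^{\abs V}/c$ heavy letters have $D_a=D$. Summing over $D\in\D$ gives a bound that depends only on $T$ and $\delta$.
\end{proof}

\section{Constructions}\label{sec:constr}

Here we prove Theorem~\ref{thm:upper} and the inequality $\lambda_T(k)\leq\inf_X\gamma_T(X)$ of Theorem~\ref{thm:var}. In both cases the words are concatenations of independent random blocks, as in \cite{bgh}.

\begin{lemma}\label{lem:concat}
Let $\alpha>0$ and $0<\eta<1$. Suppose that $\mu$ is a distribution on $[k]^m$ such that $T$ independent samples from $\mu$ are $(\alpha,\eta)$-tame with probability at least $1-4^{-T/\eta}$. Then $\lambda_T(k)\leq T(\alpha+2\eta)$.
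\end{lemma}
\begin{proof}
We may assume that $T(\alpha+2\eta)<1$. Let $N$ be large, and form a list of $2^N$ independent random words, each a concatenation of $N$ independent blocks with law $\mu$.

Consider $T$ entries of the list. A \emph{cell} is an element of $[N]^T$, regarded as a choice of one block in each of the $T$ words. It is \emph{wild} if these blocks are not tame. A \emph{chain} is a sequence of cells that increases strictly in every coordinate. There are at most $2^{TN}$ chains, and the cells of a chain are wild independently. So the probability that some chain consists of $\lceil\eta N\rceil$ wild cells is at most $2^{TN}4^{-TN}=2^{-TN}$. Since $\binom{2^N}{T}<2^{TN}$, we can fix a list in which this happens for no $T$ entries.

Take a common subsequence of $T$ entries. Each of its letters lies in a cell. The cells visited increase weakly in every coordinate, so there are at most $TN$ of them. In each word, the intervals spanned by the letters of different cells are disjoint. Hence the cells that are not wild hold at most $\alpha TNm+TN\eta m$ letters.

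Among the visited wild cells choose a maximal set in which no two share a block. It is a chain, so it has fewer than $\eta N$ cells. By maximality, every visited wild cell uses one of the blocks of this chain, and there are at most $T\eta N$ such blocks. So the wild cells hold at most $T\eta Nm$ letters.

The common subsequence thus has length at most $T(\alpha+2\eta)Nm$. This is less than $Nm$, so no word occurs $T$ times in the list. The distinct entries form a family $\W\subset[k]^{Nm}$ with $\abs\W\geq2^N/T$ and $\LCS_T(\W)\leq T(\alpha+2\eta)Nm$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:var}]
Let $X$ be a source with alphabet $[k]$, and let $0<\eta<1$. By Lemma~\ref{lem:tame}, for large $m$ the law of $X[1,m]$ satisfies the assumption of Lemma~\ref{lem:concat} with $\alpha=\gamma_T(X)/T$. Hence $\lambda_T(k)\leq\gamma_T(X)+2T\eta$, and $\eta$ is arbitrary.
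\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The blocks are the periodic words of \cite{bz}. Let $0<\eta<1$, take integers $B\geq1/\eta$ and $Q\geq T^24^{T/\eta}$, and put $m=kB^Q$. Let $\mu$ be uniform on the $Q$ words
\[
  \bigl(\wordf{1}^{d}\,\wordf{2}^{d}\dotsb\wordf{k}^{d}\bigr)^{m/(kd)},\qquad d\in\{B,B^2,\dotsc,B^Q\}.
\]
With probability at least $1-T^2/Q$, a tuple of $T$ samples has distinct run lengths $d_1>\dotsb>d_T$. We show that it is then $(\alpha,\eta)$-tame with $\alpha=1/\bigl((T-1)k+1\bigr)$.

Let $\sigma$ be a common subsequence of $w_1[I_1],\dotsc,w_T[I_T]$, and let $\ell$ be its length. As a subsequence of $w_1$, it has at most $m/d_1$ runs of equal letters. An interval of length $s$ in $w_j$ contains at most $s/k+d_j$ copies of any one letter. Applying this to each run of $\sigma$, we obtain for $j\geq2$ that
\[
  \ell\leq\frac{\abs{I_j}}k+\frac{m}{d_1}d_j\leq\frac{\abs{I_j}}k+\eta m.
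\]
Multiply these $T-1$ inequalities by $k$, and add the inequality $\ell\leq\abs{I_1}$. The result implies that $\ell\leq\alpha\sum_j\abs{I_j}+\eta m$. Lemma~\ref{lem:concat} now gives $\lambda_T(k)\leq T\alpha+2T\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Lower bound in Theorem~\ref{thm:var}}\label{sec:transfer}

We find $T$ words with the same local statistics, and align them at random offsets. Pigeonholing by local statistics is also the way in which the size of the family is used in \cite{ghl}.

Let $\gamma\eqdef\inf_X\gamma_T(X)$, so that $\gamma\geq1/k$ by \eqref{eq:single}. Fix $R>0$ and $0<\veps<\gamma/4$. Suppose that we are given families $\W_n\subset[k]^n$ with $\abs{\W_n}\geq e^{Rn}$ for infinitely many $n$. It suffices to show that along a subsequence
\begin{equation}\label{eq:goal}
  \LCS_T(\W_n)\geq\bigl(\gamma-(2T+4)\veps\bigr)n-O(1).
\end{equation}

Choose $w\in\W_n$ and $x\in\{0,\dotsc,n-1\}$ uniformly, and read $w$ cyclically from position $x+1$. This gives a stationary random sequence. Passing to a subsequence of the values of $n$, we may assume that its finite-dimensional distributions converge to those of a stationary sequence $Y$.

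For a distribution $\nu$ on $[k]^m$ put
\[
  G(\nu)\eqdef\tfrac1m\E\bigl[\LCS(U_1,\dotsc,U_T)\bigr],
\]
where the $U_j$ are independent samples from $\nu$. This is a continuous function with values in $[0,1]$.

By the ergodic decomposition, $Y$ is a mixture of sources. For each of these sources $X$, the value of $G$ at the law of $X[1,m]$ tends to $\gamma_T(X)\geq\gamma$ as $m\to\infty$. By bounded convergence we can fix $m$ so that the average of these values over the mixture is at least $\gamma-\veps$.

Let $\nu_M(Y)$ be the empirical distribution of the $M$ subwords of $Y$ of length $m$ that start at positions $1,\dotsc,M$. By the ergodic theorem, as $M\to\infty$ it converges almost surely to the law of $X[1,m]$, where $X$ is the ergodic component of $Y$. We can therefore fix $M$ so large that, with $b\eqdef\lfloor\veps M\rfloor\geq1$,
\[
  \E\bigl[G(\nu_M(Y))\bigr]\geq\gamma-2\veps\qquad\text{and}\qquad\frac{k^m\log(M+1)}{b}\leq\frac R2.
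\]

For $w\in\W_n$ let $\nu_x^w$ be the empirical distribution of the cyclic subwords of $w$ of length $m$ that start at $x+1,\dotsc,x+M$. The quantity $G(\nu_M(Y))$ depends on boundedly many letters. So for large $n$ the average of $G(\nu^w_x)$ over $w$ and $x$ is at least $\gamma-3\veps$. Since $G\leq 1$, at least $\veps\abs{\W_n}$ words $w$ satisfy
\begin{equation}\label{eq:good}
  \sum_{x=0}^{n-1}G(\nu_x^w)\geq(\gamma-4\veps)n.
\end{equation}

Record the distributions $\nu^w_x$ for all $x<n$ divisible by $b$. The number of possible records is at most $(M+1)^{k^m(n/b+1)}\leq e^{Rn/2+O(1)}$. Hence for large $n$ there are distinct words $w_1,\dotsc,w_T\in\W_n$ that satisfy \eqref{eq:good} and have the same record. Changing $x$ by less than $b$ changes $\nu_x^w$ by at most $\veps$ in total variation. So, for all $x$ and $j$, the total variation distance between $\nu_x^{w_j}$ and $\nu_x^{w_1}$ is at most $2\veps$.

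Finally, choose $r\in\{0,\dotsc,m-1\}$ and $s_1,\dotsc,s_T\in\{0,\dotsc,M-1\}$ uniformly and independently. For $0\leq x\leq n-M-m$ put $U_j^x\eqdef w_j[x+s_j+1,\,x+s_j+m]$. For fixed $j$, the subwords $U_j^x$ with $x\equiv r\pmod m$ are disjoint and appear in order. Therefore
\[
  \LCS(w_1,\dotsc,w_T)\geq\sum_{x\equiv r\ (\mathrm{mod}\ m)}\LCS(U_1^x,\dotsc,U_T^x).
\]
For fixed $x$ the words $U_j^x$ are independent and have laws $\nu_x^{w_j}$. Taking expectations gives
\[
  \LCS(w_1,\dotsc,w_T)\geq\sum_{x=0}^{n-M-m}\bigl(G(\nu_x^{w_1})-2T\veps\bigr).
\]
Together with \eqref{eq:good}, this proves \eqref{eq:goal}, and with it Theorem~\ref{thm:var}.\qed

\section{Concluding remarks}
\begin{itemize}
\item We have not determined $\lambda_T(k)$ for any fixed $k$, and the value of $k_0$ that comes from our proof is very large. The bound \eqref{eq:bgh} shows that Theorem~\ref{thm:upper} is not exact for $T=2$. We conjecture that every source satisfies
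\[
  \sum_a\max\bigl(p_a-\tfrac12\gamma_2(X),\,0\bigr)^2\leq\bigl(\tfrac12\gamma_2(X)\bigr)^2.
\]
By Theorem~\ref{thm:var} and convexity, this would give equality in \eqref{eq:bgh} for every $k$. We have no candidate for the exact value when $T\geq3$.

\item Theorem~\ref{thm:upper} gives $\lambda_T(k)-1/k=O(1/T)$ for every fixed $k$. It would be interesting to know whether this is the true order of magnitude. Theorem~\ref{thm:main} does not decide this, because $k_0$ depends on $T$.

\item The sets $N[v]$ of an odd digraph form a $T$-uniform hypergraph that is not $2$-colorable; this connection goes back to Seymour \cite{seymour}. Our proof needs exactly one edge for each vertex, so that the powers of $A$ and of $P$ in Section~\ref{sec:heights} agree.

For permutations any hypergraph that is not $2$-colorable can be used. Suppose that it is $T$-uniform and has $e$ edges, and assign a permutation of $[k]$ to each vertex. For each letter and each edge, record the length of the longest common subsequence of the permutations of that edge that ends with the letter. Any two letters appear in the same order in all the permutations of some edge, and so they have different records. Hence some $T$ of the permutations have a common subsequence of length at least $k^{1/e}$. Bukh and Zhou \cite{bz} use the complete hypergraph on $2T-1$ vertices, for which $e=\binom{2T-1}{T}$. With a larger constant number of permutations one can take the Fano plane for $T=3$, and $e=O(T^22^T)$ in general \cite{erdos_b}. This improves the exponent in their lower bound for $T$ disjoint equal subsequences of a single word.
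\end{itemize}

\end{document}
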